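# When is an abstract projective line a Jordan line?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A homogeneous affine pair geometry of rank one is a Moufang set with abelian root groups. A central conjecture says that every proper one is the projective line over a Jordan division algebra. In characteristic different from 2 we prove this for all valued Moufang sets, all non-discrete locally compact ones, all whose Hua maps are algebraic, and all without the strict order property. As a consequence, every infinite proper Moufang set of finite Morley rank with abelian root groups of characteristic different from 2 is the projective line over an algebraically closed field.

## 1. Introduction

Bertram and Löwe [BL] study *affine pair geometries*: spaces covered by affine charts, one for each point of a dual space. They show that, under mild hypotheses, intrinsic subspaces correspond to inner ideals when the geometry comes from a Jordan pair. The passage from a geometry to its Jordan pair rests on an added regularity hypothesis: the geometry must admit scalar extension by dual numbers, so that one can differentiate [Be1, Be2]. Does the geometry produce the Jordan structure without this hypothesis?

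The question is already hard for lines, that is, for self-dual geometries $(X,X)$ in which any two distinct points are transversal. Each chart $X\setminus\{p\}$ has an abelian translation group $U_p$, which we let fix $p$. If translations are automorphisms of the geometry, the groups $U_p$ permute one another by conjugation. Then $(X,(U_p))$ is a *Moufang set* in the sense of Tits, with *root groups* $U_p$. It is *proper* if $G=\langle U_p\rangle$ is not sharply 2-transitive.

Every Jordan division algebra $J$ defines a Moufang set $\mathbb M(J)$ on $J\cup\{\infty\}$ [DW]. The converse is a major open problem [DS2, §7.6], [G2].

**Conjecture.** Every proper Moufang set with abelian root groups is isomorphic to some $\mathbb M(J)$.

### Previous results

Segev [S] proved that these Moufang sets are special, which yields the identities of §2. De Medts and Segev [DS1] reduced the conjecture, in characteristic different from 2 and 3, to showing that the Hua maps depend quadratically on their parameter. Besides the classical finite and Lie group cases, the main known cases are these.

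- The Hua subgroup is abelian ([DW] in characteristic different from 2).
- $X$ is the boundary of a *locally finite* tree and the root groups are closed (Caprace–De Medts [CD], Caprace–Grüninger [CG]). Grüninger also treated a special class of twin trees; see [CG].
- The root group is finite-dimensional over a field commuting with the Hua subgroup and meeting the centroid in an infinite set (Grüninger [G2], with further conditions in characteristic 2).
- The Moufang set has finite Morley rank and satisfies an additional hypothesis: the base field is infinite (De Medts–Tent [DT]), or the Hua subgroup is an $L$-group (Wiscons [W2, W3]). The latter assumes part of the Cherlin–Zilber conjecture for the sections of that subgroup. Characteristic 2 is studied in [W1].

### New results

Write $X=U\cup\{\infty\}$ with $U\cong U_\infty$. Let $H=G_{0,\infty}\le \operatorname{Aut}(U)$ be the Hua subgroup. A base point in $U$ determines an inversion $x\mapsto x^{-1}$ of $U\setminus\{0\}$ and Hua maps $Q_x\in H$ (see §2).

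**Theorem A.** *Let $\mathbb M$ be a proper Moufang set whose root groups are abelian and have no element of order 2. Then $\mathbb M\cong\mathbb M(J)$ for a Jordan division algebra $J$ in each of the following cases.*

1. ***Valued.*** *There are an ordered abelian group $\Gamma$ and a non-constant map $v:U\setminus\{0\}\to\Gamma$ such that, with $v(0)=\infty$,*
$$v(x-y)\ge\min(v(x),v(y)),\qquad v(Q_xy)=2v(x)+v(y).$$
2. ***Locally compact.*** *$U$ has a non-discrete locally compact Hausdorff group topology for which inversion is continuous.*
3. ***Algebraic.*** *For some division ring $k\subseteq\operatorname{End}_H(U)$, each operator $Q_aQ_b^{-1}$ is locally finite over $k$. This holds if $\dim_kU<\infty$, or if $H$ is a torsion group.*
4. ***Stable, or more generally NSOP.*** *The theory of $(U,+,{}^{-1})$ does not have the strict order property.*
5. ***NIP, or more generally NTP$_2$, in characteristic 0.*** *$U$ is torsion-free, and the theory of $(U,+,{}^{-1})$ does not have the tree property of the second kind.*

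Case 1 covers Moufang sets at infinity of arbitrary trees and $\mathbb R$-trees, with no local finiteness, completeness or twinning.

**Corollary B.** *Let $\mathbb M$ be an infinite Moufang set of finite Morley rank whose root groups have no element of order 2. Suppose that either*

*(i) $\mathbb M$ is proper and its root groups are abelian, or*

*(ii) $G$ has odd type and the root groups are solvable.*

*Then $\mathbb M\cong\mathbb M(K)$ and $G\cong\mathrm{PSL}_2(K)$ for an algebraically closed field $K$.*

This settles these cases of the conjecture on Moufang sets of finite Morley rank stated in [W3] (see [BN, Question B.17]), with no assumption on the Hua subgroup.

The proofs rest on two results that need none of the hypotheses 1–5.

- If the Hua maps are quadratic in a single nonzero quotient of the ring they generate, then $\mathbb M$ is Jordan (Theorem 3.1).
- If $\mathbb M$ is not Jordan, then an element of $H$ maps an explicit subspace of $U$ properly into itself (Theorem 4.3).

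The conjecture in full generality remains open, and characteristic 2 is not treated here.

## 2. Standard identities

Until §9, $\mathbb M$ is a proper Moufang set with abelian root groups without elements of order 2. By [S] it is special.

Fix $e\in U\setminus\{0\}$ and write $1=e$. In the notation of [DS2], put $x^{-1}=-(x\mu_e)$, and let $Q_x$ be the Hua map $\mu_e\mu_x$, written on the left. These maps generate $H$. Put $Q_0=0$ and $x^2=Q_x1$.

We use the following known facts [DW], [DS1, 4.6, 5.7], [DS2, 4.3.1, 6.1.1, 7.1.4]. The group $U$ is a vector space over a prime field $F$, and $Q_x\in \mathrm{GL}(U)$ for $x\ne0$. For $s\in F$, and whenever the inverses that occur are defined,

$$Q_1=\mathrm{id},\quad Q_{sx}=s^2Q_x,\quad (x^{-1})^{-1}=x,\quad Q_xx^{-1}=x,\quad Q_{x^{-1}}=Q_x^{-1},\tag{1}$$

$$Q_{Q_xy}=Q_xQ_yQ_x,\qquad (Q_xy)^{-1}=Q_x^{-1}y^{-1},\tag{2}$$

$$Q_{x+y^{-1}}\,y=Q_xy+2x+y^{-1},\tag{3}$$

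$$Q_{x+y}=Q_xQ_{x^{-1}+y^{-1}}Q_y=Q_yQ_{x^{-1}+y^{-1}}Q_x,\tag{4}$$

$$x^{-1}-(x+y)^{-1}=(x+Q_xy^{-1})^{-1}.\tag{5}$$

Identity (5) is Hua's identity. It shows that $Q$ is definable in $(U,+,{}^{-1})$.

By (4), $Q_x$ commutes with $Q_{x+s1}$ for all $s\in F$. Taking $x=-b$ and $y=(a+b)^{-1}$ in (3) gives

$$(a+b)^{-1}=a^{-1}-Q_a^{-1}b+Q_a^{-1}Q_b(a+b)^{-1}.\tag{6}$$

Changing the base point from $1$ to $c$ replaces $Q_x$ by $Q_xQ_c^{-1}$ and $x^{-1}$ by $Q_cx^{-1}$.

We say that $\mathbb M$ *is Jordan* if $(U,Q,1)$ is a quadratic Jordan division algebra $J$. In that case $\mathbb M=\mathbb M(J)$. The failure of $Q$ to be quadratic is measured by
$$P(a,b)=Q_{a+b}+Q_{a-b}-2Q_a-2Q_b .$$
A change of base point multiplies $P(a,b)$ on the right by $Q_c^{-1}$.

## 3. One quadratic quotient suffices

Let $R\subseteq\operatorname{End}(U)$ be the ring generated by the $Q_x$. It contains the squares of $F$, hence all of $F$. Let $I$ be the left ideal generated by all $P(a,b)$. It is two-sided, since (2) gives
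$$P(a,b)Q_c=Q_c^{-1}P(Q_ca,Q_cb).$$

**Theorem 3.1.** *If $I\ne R$, then $I=0$ and $\mathbb M$ is Jordan.*

*Proof.* Let $q_x$ be the image of $Q_x$ in $R/I$. The map $q$ satisfies the parallelogram law and 2 is invertible. Hence $q_{x,y}=q_{x+y}-q_x-q_y$ is biadditive.

For $x,y\neq0$, identity (4) gives $q_{x+y^{-1}}q_y=q_xq_{x^{-1}+y}$. Both sides equal $1+V(x,y)+q_xq_y$, where
$$V(x,y)=q_{x,y^{-1}}\,q_y=q_x\,q_{x^{-1},y}.\tag{7}$$
Put $V(x,0)=V(0,y)=0$. The first expression in (7) is additive in $x$ and the second is additive in $y$, so $V$ is biadditive. Since $V(z,z^{-1})=2\ne0$ in $R/I$,
$$V(z,w)=0\text{ for all }w\quad\Longrightarrow\quad z=0.\tag{8}$$

We claim that
$$V(Q_xy,w)=V(x,y)V(x,w)-q_xq_{y,w}.\tag{9}$$
This is clear if $x=0$ or $y=0$. If $y=-x^{-1}$, both sides equal $-V(x,w)$.

Otherwise put $u=x+y^{-1}$ and $m=x^{-1}-u^{-1}$. By (5), $m^{-1}=x+Q_xy$. By (4), $q_m^{-1}=q_uq_yq_x=q_xq_yq_u$. Using (7) repeatedly, we obtain
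$$\begin{aligned}
V(x+Q_xy,w)&=q_m^{-1}q_{m,w}\\
&=q_m^{-1}\bigl(q_x^{-1}V(x,w)-q_u^{-1}V(u,w)\bigr)\\
&=q_uq_yV(x,w)-q_xq_y\bigl(V(x,w)+q_y^{-1}q_{y,w}\bigr)\\
&=(1+V(x,y))V(x,w)-q_xq_{y,w}.
\end{aligned}$$
This proves (9). (Hua's identity is used in a similar way for derivations in [G1].)

The right side of (9) satisfies the parallelogram law in $x$. Thus $V(P(a,b)y,w)=0$ for all $w$, and (8) gives $P(a,b)y=0$. So $I=0$ and $q=Q$.

In characteristic different from 3 we could now quote [DS1]. The following argument covers all cases. Put $L_x=Q_{x,1}=V(x,1)=V(1,x)$. Setting $x=1$ in (9) gives
$$V(y,w)+Q_{y,w}=L_yL_w.$$
Polarizing (9) in $x$ gives
$$\begin{aligned}
V(Q_{x,z}1,w)&=L_xV(z,w)+L_zV(x,w)-Q_{x,z}L_w,\\
V(Q_{x,1}z,w)&=V(x,z)L_w+L_zV(x,w)-L_xQ_{z,w}.
\end{aligned}$$
The difference of the right sides is $L_xL_zL_w-L_xL_zL_w=0$. By (8), $Q_{x,1}z=Q_{x,z}1$.

With base point $y^{-1}$, this identity reads $V(x,y)z=Q_{x,z}y$. So $V$ is the usual Jordan triple operator. By (7),
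$$V(x,y)Q_x=Q_xQ_{x^{-1},y}Q_x=Q_xV(y,x).$$
Together with $Q_1=\mathrm{id}$ and (2), these are the axioms of a quadratic Jordan algebra. For division algebras they automatically persist under scalar extension [G1, Main Theorem]. ∎

**Corollary 3.2.** *If any finitely many of the operators $P(a,b)$ annihilate a common nonzero vector, then $\mathbb M$ is Jordan.*

Indeed, the identity operator cannot then lie in the left ideal $I$.

## 4. The group of periods

For $y\in U$ let $\xi_y:U\to U$ be the function $\xi_y(x)=Q_xy$. Put $\Delta_a\phi(x)=\phi(x+a)-\phi(x)$. We write
$$[a,b;y]$$
for the statement that *the function $\Delta_a\Delta_b\xi_y$ is constant*.

**Lemma 4.1.**

(a) *The relation $[a,b;y]$ is symmetric in $a,b$. If two entries are fixed, the admissible values of the third form a subgroup.*

(b) *$[y^{-1},b;y]$ holds for all $b$ and all $y\neq0$. More generally, $[\alpha y^{-1},b;y]$ holds for every invertible $\alpha\in\operatorname{End}_H(U)$.*

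(c) *For $f\ne0$ and $s\in F^\times$,*
$$[a,b;y]\iff[Q_fa,Q_fb;Q_f^{-1}y]\iff[sa,sb;y].$$

(d) *If $[b,b;y]$ holds, then $P(x,b)y=0$ for all $x$.*

*Proof.* (a) The function $\xi_y$ is additive in $y$, and $\Delta_{a+a'}\phi(x)=\Delta_a\phi(x+a')+\Delta_{a'}\phi(x)$.

(b) By (3), $\Delta_{y^{-1}}\xi_y(x)=2x+y^{-1}$. This proves the first assertion. Put $m=(\alpha^{-1}y)^{-1}$. Applying (3) to $\alpha^{-1}y$ gives $\Delta_m\xi_y(x)=2\alpha x+\alpha m$, so $[m,b;y]$ holds. Computing $\Delta_m\Delta_{y^{-1}}\xi_y$ in both orders gives $2m=2\alpha y^{-1}$.

(c) By (2), $\xi_{Q_f^{-1}y}(Q_fx)=Q_f\xi_y(x)$. By (1), $\xi_y(sx)=s^2\xi_y(x)$.

(d) This follows from
$$P(x,b)y=\Delta_b^2\xi_y(x-b)-\Delta_b^2\xi_y(-b).\tag{10}$$
∎

For $t\ne0$ define the *group of periods*
$$S(t)=\{a\in U:\ [a,1;t^{-1}]\}.$$
By Lemma 4.1(d), if $1\in S(t)$ then $P(x,1)t^{-1}=0$ for all $x$. The key observation is that $S(t)$ has a hidden symmetry.

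**Lemma 4.2.** *The group $S(t)$ contains $\alpha t$ and $\alpha t^2$ for every invertible $\alpha\in\operatorname{End}_H(U)$. Moreover $Q_fS(t)=S(t)$ whenever $f=1\pm t$ is nonzero.*

*Proof.* Put $y=t^{-1}$. By Lemma 4.1(b), $\alpha t\in S(t)$. Since $S(-t)=S(t)$ and $(-t)^2=t^2$, it suffices to consider $f=1+t\neq0$.

Put $y_1=y-f^{-1}$ and $y_2=y_1-(f^2)^{-1}$. By (5), $y_1^{-1}=t+t^2$. By (1)–(3),
$$f+y_1^{-1}=1+2t+t^2=f^2,\qquad Q_fy_2=(y+2\cdot 1+t)-f-1=y.$$

By Lemma 4.1(a) and (b), the truth of $[a,b;z]$ is unchanged if we add $\pm z^{-1}$ to $b$, or $\pm b^{-1}$ to $z$. Hence
$$[a,1;y]\iff[a,f;y]\iff[a,f;y_1]\iff[a,f^2;y_1]\iff[a,f^2;y_2].$$
The last statement is $[a,Q_f1;Q_f^{-1}y]$. By Lemma 4.1(c), it is equivalent to $[Q_f^{-1}a,1;y]$. Thus $Q_fS(t)=S(t)$.

The middle statement of the chain holds for $a=\alpha y_1^{-1}=\alpha t+\alpha t^2$. Therefore $\alpha t^2\in S(t)$. ∎

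**Theorem 4.3.** *Suppose that $\mathbb M$ is not Jordan. Then, for a suitable base point, there is $t\neq0$ with the following property. For every division ring $k\subseteq\operatorname{End}_H(U)$, the $k$-subspace*
$$\Lambda=\{a\in U:\ ka\subseteq S(t),\ P(t,1)a=0\}$$
*satisfies*
$$Q_t\Lambda\subseteq\Lambda,\qquad Q_t1\in\Lambda,\qquad 1\notin\Lambda.$$
*In particular, $Q_t\Lambda\subsetneq\Lambda$.*

*Proof.* By Theorem 3.1 some $P(x,b)$ is nonzero, and then $b\neq0$. Take $b$ as base point, and choose $t$ with $P(x,1)t^{-1}\ne0$. Then $1\notin S(t)$, so $1\notin\Lambda$.

The operator $P(t,1)$ commutes with $Q_t$, and $P(t,1)1=0$ by (3). Together with Lemma 4.2, this gives $t^2\in\Lambda$.

If $a\in\Lambda$, then $Q_ta\in\ker P(t,1)$ and
$$Q_ta=\tfrac12\,(Q_{1+t}a+Q_{1-t}a)-a.$$
By Lemma 4.2, every $k$-multiple of the right side lies in $S(t)$. So $Q_ta\in\Lambda$. ∎

## 5. The algebraic and stable cases

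**Proof of Theorem A(3).** Suppose $\mathbb M$ is not Jordan, and take $t$ and $\Lambda$ from Theorem 4.3. By hypothesis, the $k$-span $Y$ of $\{Q_t^n1:n\ge0\}$ is finite-dimensional. The operator $Q_t$ maps $\Lambda\cap Y$ injectively into itself, hence onto itself. Since $Q_t1\in\Lambda\cap Y$, we get $1\in\Lambda$, a contradiction. ∎

**Proof of Theorem A(4).** The hypothesis says that no uniformly definable family of sets contains an infinite chain. By (2),
$$Q_u^{2n}=Q_{u_n},\qquad\text{where } u_n=Q_u^n1.\tag{11}$$
So for a definable set $D\subseteq U$ and $u\neq0$, the sets $Q_u^{2n}D$ are uniformly definable. Consequently $Q_uD\subseteq D$ forces $Q_uD=D$.

Apply this to $D=S(t)$ and $u=m\cdot1$, where $m$ is an integer that is nonzero in $F$. It gives $m^2S(t)=S(t)$, so $S(t)$ is an $F$-subspace.

If $\mathbb M$ were not Jordan, the space $\Lambda$ of Theorem 4.3 for $k=F$ would therefore equal $S(t)\cap\ker P(t,1)$. This set is definable, which contradicts $Q_t\Lambda\subsetneq\Lambda$. ∎

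## 6. The valued case

**Proof of Theorem A(1).** We may assume that the values of $v$ generate $\Gamma$. By (1), $v(1)=0$ and $v(x^{-1})=-v(x)$. Applying products of Hua maps to $1$ shows that every element of $2\Gamma$ is a value. So the values are unbounded above.

For an expression $A(y)\in U$, write $A=O(y^n)$ if there is $c\in\Gamma$ such that
$$v(A(y))\ge n\,v(y)-c\quad\text{whenever } y\ne0\text{ and } v(y)\ge c.$$
Every element of $R$ preserves this property. Hence
$$N=\{T\in R:\ Ty=O(y^2)\}$$
is a left ideal. It does not contain the identity. By Theorem 3.1, it suffices to show that every $P(x,b)$ lies in $N$.

We first show that, for fixed $u\in U$ and any $\varepsilon=\varepsilon(y)=O(y)$,
$$Q_{u+\varepsilon}\,y=Q_uy+O(y^2).\tag{12}$$
This is clear for $u=0$. Let $u\ne0$ and put $z=Q_uy=O(y)$. For $v(y)$ large, the elements $u$, $u+\varepsilon$ and $u+\varepsilon+z$ have the same value. Three applications of (6) give
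$$\begin{aligned}
(u+\varepsilon)^{-1}&=u^{-1}-Q_u^{-1}\varepsilon+O(y^2),\\
(u+\varepsilon+z)^{-1}&=u^{-1}-Q_u^{-1}(\varepsilon+z)+O(y^2),\\
(u+\varepsilon+z)^{-1}&=(u+\varepsilon)^{-1}-Q_{u+\varepsilon}^{-1}z+O(y^2).
\end{aligned}$$
Thus $Q_{u+\varepsilon}^{-1}z=y+O(y^2)$. Applying $Q_{u+\varepsilon}$, which shifts values by the constant $2v(u)$, gives (12).

Now fix $x$ and $b\ne0$, and put $a=(b^{-1}+y)^{-1}$. By (6), $a=b+O(y)$. Since $y=a^{-1}-b^{-1}$, Lemma 4.1(a) and (b) give $[a,b;y]$.

By (12), for each fixed $u$,
$$\Delta_b^2\xi_y(u)=\Delta_a\Delta_b\xi_y(u)+O(y^2).$$
The first term on the right does not depend on $u$. Taking $u=x-b$ and $u=-b$, we obtain $P(x,b)y=O(y^2)$ from (10). ∎

**Trees.** Suppose $G$ acts isometrically on an $\mathbb R$-tree without a global fixed point, and $X$ is equivariantly identified with a set of ends. Then case 1 applies, for the following reasons.

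The group $H\ne1$ acts irreducibly on $U$ [SW], so $U=[U,H]$. Hence $U_\infty$ preserves a Busemann function at $\infty$. Let $v(x)$ be its value at the branch point of $(\infty,0,x)$, oriented to increase towards $0$ and normalized by $v(1)=0$.

Translation invariance gives the ultrametric inequality. The map $\mu_x$ swaps $0$ and $\infty$ and sends $x$ to $-x$, so it reflects the line $(0,\infty)$ at $v(x)$. This gives $v(Q_xy)=2v(x)+v(y)$. If $v$ were constant, $G$ would fix the common branch point.

## 7. The locally compact case

**Proof of Theorem A(2).** The map $(x,y)\mapsto Q_xy$ is jointly continuous. Indeed, (5) gives continuity where $x$, $y$ and $x+y^{-1}$ are nonzero. Additivity in $y$ extends it to all points with $x\ne0$. Identity (3) and additivity then give continuity at $x=0$. In particular, the hypothesis holds for every base point.

We claim that, for all $u\neq0$ close to $0$, the sequence $u_n=Q_u^n1$ tends to $0$. We use Haar measure as in the classical theory of locally compact fields.

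Let $C$ be a compact neighbourhood of $0$. Since $U$ is not discrete, there is an open neighbourhood $C'\subseteq C$ of $0$ with smaller measure. For $u$ close to $0$ we have $Q_u(C\cup\{1\})\subseteq C'$. Then $Q_u$ multiplies Haar measure by some $\rho<1$, and $u_n\in C$ for $n\geq1$.

If $u_n\not\to0$, infinitely many $u_n$ lie in a compact set $B\subseteq U\setminus\{0\}$. By (11), the compact set
$$\{Q_{x^{-1}}c:\ x\in B,\ c\in C\}$$
contains $Q_u^{-2n}C$ for infinitely many $n$. The measures of these sets are unbounded, a contradiction. This proves the claim.

Now let $y\ne0$ be close to $0$, and put $t=y^{-1}$. By (5), the element
$$u=(1+t)^{-1}=1-(1+y)^{-1}$$
is also close to $0$. By Lemma 4.2, the group $S(t)$ is invariant under $Q_u=Q_{1+t}^{-1}$, and it contains $Q_{1+t}1-1=2t+t^2$. Hence $1-u_n\in S(t)$ for all $n$.

The group $S(t)$ is closed because $\xi_y$ is continuous. Letting $n\to\infty$ gives $1\in S(t)$, so $P(x,1)y=0$ for all $x$.

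Varying the base point, we see that every $P(a,b)$ has an open kernel. A finite intersection of open subgroups is nonzero, so Corollary 3.2 applies. ∎

## 8. The NTP₂ case

**Proof of Theorem A(5).** Here $F=\mathbb Q$. Call $t\ne0$ *good* if $m\cdot1\in S(t)$ for some integer $m\ge1$, and *bad* otherwise. If $t$ is good, Lemma 4.1 gives successively
$$[m1,m1;t^{-1}],\qquad[1,1;t^{-1}],\qquad P(x,1)t^{-1}=0\ \text{ for all }x.$$

We claim that the number of bad points on a line $t+\mathbb Q1$ is bounded independently of $t$.

Let $A$ be the commutative $\mathbb Q$-algebra generated by the operators $Q_s$ with $s\in t+\mathbb Q1$. The space $E=A\cdot1\cong A/\operatorname{Ann}(1)$ is a commutative ring, on which $T\in A$ acts as multiplication by $T1$. By (3), the operator $\frac14(Q_{1+s}-Q_{1-s})\in A$ sends $1$ to $s$. So $s\in E$, and this operator acts on $E$ as multiplication by $s$. Lemma 4.2 now gives
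$$s\,\mathbb Q[t]\subseteq\mathbb QS(s)\qquad(0\neq s\in t+\mathbb Q1).$$

Suppose $t-\alpha_1,\dots,t-\alpha_n$ are distinct bad points, and put $S_j=S(t-\alpha_j)$. Choose rational polynomials $g_i$ with $g_i(\alpha_j)=\delta_{ij}$. For a suitable integer $m\geq1$,
$$m\,(g_i(t)-\delta_{ij}1)\in S_j\quad\text{for all } i,j.$$

For fixed $j$, the cosets $rm1+S_j$ with $r\in\mathbb N$ are pairwise disjoint. For any $r_1,\dots,r_n$, the element $\sum_ir_im\,g_i(t)$ lies in all the cosets $r_jm1+S_j$. These cosets belong to one definable family. Arrays of this kind for arbitrarily large $n$ give the tree property of the second kind, by compactness. This proves the claim.

Now take nonzero $b_1,\dots,b_d$, and apply the claim with each $b_i$ as base point. We obtain a number $n$ with the following property. On every line parallel to $b_i$, all but at most $n$ points $t$ are nonzero and satisfy $P(x,b_i)t^{-1}=0$ for all $x$.

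Consider $t=\sum_i\beta_ib_i$ with $\beta\in\{1,\dots,M\}^d$. At most $dnM^{d-1}$ choices of $\beta$ fail this condition for some $i$. For $M>dn$, some choice satisfies it for every $i$. Corollary 3.2 applies. ∎

This completes the proof of Theorem A.

## 9. Finite Morley rank

We use two standard facts [BN]. Definable subgroups of a group of finite Morley rank satisfy the descending chain condition. An infinite integral domain of finite Morley rank is an algebraically closed field.

We also use Zel'manov's classification [MZ, 15.7]. A Jordan division algebra of characteristic different from 2 is one of the following:

- the algebra of an anisotropic quadratic form over a field;
- an Albert algebra over a field;
- a division ring $D$ with its Jordan product;
- the symmetric elements of a division ring $D$ with involution $*$.

**Lemma 9.1.** *An infinite Jordan division algebra $J$ of finite Morley rank and characteristic different from 2 is an algebraically closed field.*

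*Proof.* The centre $Z$ of $J$ is a definable field. If $Z$ is infinite, it is algebraically closed and $\dim_ZJ<\infty$. Each $Z[x]$ is then a finite field extension of $Z$, so $J=Z$.

Suppose $Z$ is finite, of characteristic $p$. In the first two cases of the classification $J$ would be finite. So $J$ is $D$ or the set of symmetric elements of $D$.

*Step 1: $J$ contains arbitrarily large finite fields.*

Suppose first that some $x\in J$ is transcendental over $\mathbb F_p$. Let $K$ be the smallest definable additive subgroup containing $\mathbb F_p[x]$. Applying minimality in one variable at a time shows that $K$ is closed under the Jordan product and is associative. It has no zero divisors, because $Q_ab=a^2b$ in $K$. So $K$ is an algebraically closed field, and the assertion follows.

Otherwise every $\mathbb F_p[x]$ is a finite field. If their orders were bounded, $J$ would satisfy an identity $x^q=x$. A division ring whose symmetric elements satisfy a polynomial identity satisfies one itself [A]. By Kaplansky's theorem, $D$ would be finite-dimensional over its centre. That centre has degree at most 2 over a subfield of $Z$. So $D$ would be finite, a contradiction.

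*Step 2: a rank count.*

Choose $a\in J$ such that $L=\mathbb F_p[a]$ is a large finite field. Since $L\cap Z(D)\subseteq Z$, the cyclic group $\Sigma=\operatorname{Gal}(L/L\cap Z(D))$ can be made arbitrarily large.

As an $L$-bimodule,
$$D=\bigoplus_{\sigma\in\Sigma}D_\sigma,\qquad D_\sigma=\{u:\ ua=\sigma(a)u\}.$$
By the Skolem–Noether theorem every $D_\sigma$ is nonzero. Each is one-dimensional over $D_{\mathrm{id}}$, and $D$ is infinite, so each is infinite.

Let $\ell$ and $r$ be left and right multiplication by $a$, and write $\sigma(a)=a^q$ with $q$ a power of $p$. The kernel of
$$(r-\ell^q)(\ell-r^q)$$
is $D_\sigma+D_{\sigma^{-1}}$. This operator is symmetric in $\ell$ and $r$, so on $J$ it is a polynomial in $\ell+r=Q_{a,1}$ and $\ell r=Q_a$. Thus
$$J_\sigma=J\cap(D_\sigma+D_{\sigma^{-1}})$$
is definable.

If $\sigma^2\ne1$, then $J_\sigma$ is infinite. Indeed, it contains either $D_\sigma$ or the injective image of $D_\sigma$ under $u\mapsto u+u^*$. The sum of the $J_\sigma$ over distinct pairs $\{\sigma,\sigma^{-1}\}$ is direct. Hence the Morley rank of $J$ is at least $(|\Sigma|-2)/2$. This is impossible for large $\Sigma$. ∎

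**Proof of Corollary B.** A structure of finite Morley rank is stable, so it does not have the strict order property. Case (i) therefore follows from Theorem A(4) and Lemma 9.1.

For (ii) we use Wiscons's reduction [W3, Corollary 4.5, Lemma 3.3, Theorem 5.1]. It applies when $G$ has odd type and $U$ has no involutions. If $\mathbb M$ is not the projective line over an algebraically closed field, it provides an infinite definable root subgroup $V\le U$ with two properties:

- $V$ is abelian or simple;
- $V$ induces a proper Moufang set of finite Morley rank that is also not such a projective line.

Since $U$ is solvable, $V$ is abelian. This contradicts (i). ∎

## References

[A] S. A. Amitsur, *Rings with involution*, Israel J. Math. 6 (1968), 99–106.

[Be1] W. Bertram, *Generalized projective geometries: general theory and equivalence with Jordan structures*, Adv. Geom. 2 (2002), 329–369.

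[Be2] W. Bertram, *Jordan geometries – an approach via inversions*, arXiv:1308.5888.

[BL] W. Bertram, H. Löwe, *Inner ideals and intrinsic subspaces of linear pair geometries*, arXiv:math/0606448.

[BN] A. Borovik, A. Nesin, *Groups of Finite Morley Rank*, Oxford University Press, 1994.

[CD] P.-E. Caprace, T. De Medts, *Trees, contraction groups, and Moufang sets*, arXiv:1201.3734.

[CG] P.-E. Caprace, M. Grüninger, *Boundary Moufang trees with abelian root groups of characteristic p*, arXiv:1406.5940.

[DS1] T. De Medts, Y. Segev, *Identities in Moufang sets*, Trans. Amer. Math. Soc. 360 (2008), 5831–5852.

[DS2] T. De Medts, Y. Segev, *A course on Moufang sets*, Innov. Incidence Geom. 9 (2009), 79–122.

[DT] T. De Medts, K. Tent, *Special abelian Moufang sets of finite Morley rank*, J. Group Theory 11 (2008).

[DW] T. De Medts, R. M. Weiss, *Moufang sets and Jordan division algebras*, Math. Ann. 335 (2006), 415–433.

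[G1] M. Grüninger, *On the axioms defining a quadratic Jordan division algebra*, arXiv:1409.1093.

[G2] M. Grüninger, *Special Moufang sets of finite dimension*, arXiv:2409.07445.

[MZ] K. McCrimmon, E. Zel'manov, *The structure of strongly prime quadratic Jordan algebras*, Adv. Math. 69 (1988), 133–222.

[S] Y. Segev, *Proper Moufang sets with abelian root groups are special*, J. Amer. Math. Soc. 22 (2009), 889–908.

[SW] Y. Segev, R. M. Weiss, *On the action of the Hua subgroups in special Moufang sets*, Math. Proc. Cambridge Philos. Soc. 144 (2008).

[W1] J. Wiscons, *Special abelian Moufang sets of finite Morley rank in characteristic 2*, J. Group Theory 13 (2010).

[W2] J. Wiscons, *On groups of finite Morley rank with a split BN-pair of rank 1*, J. Algebra 330 (2011).

[W3] J. Wiscons, *Moufang sets of finite Morley rank of odd type*, arXiv:1401.2017.
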